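# Chiral Long-Range Order of the Antiferromagnetic Heisenberg Model on a Pyrochlore Slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical Heisenberg antiferromagnet on a pyrochlore slab, with intra-plane couplings $J_1,J_2>0$ and inter-plane coupling $J'>0$, is studied by rigorous methods. Earlier simulations indicated a chiral Kosterlitz–Thouless phase but found no long-range order. We prove that, for every $J_2>0$ and for $J'$ in an interval below $3J_1$, the scalar chirality has true long-range order at low nonzero temperature, without spin order. We also prove that $J'=3J_1$ is the exact threshold of non-coplanarity. For $J'\to0$ we obtain the exact leading chiral correlation at zero temperature, which has the $\sqrt3\times\sqrt3$ pattern $(+,+,-)$.

KEYWORDS: frustration, chirality, pyrochlore slab, long-range order, Peierls argument

## 1. Introduction

Antiferromagnets built from corner-sharing triangles or tetrahedra have many competing low-energy states, and weak effects decide among them. On the kagomé lattice, thermal fluctuations favor coplanar states [1]. A non-coplanar state would carry a handedness, measured by the scalar chirality $\mathbf S_1\cdot\mathbf S_2\times\mathbf S_3$. Since handedness is discrete, it may order at finite temperature even in two dimensions [2].

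Simulations have found such transitions in a ring-exchange model [3] and in a kagomé model with ferromagnetic nearest-neighbor exchange [4]. Discrete symmetry breaking in two-dimensional models with continuous symmetry was proved by Shlosman [5] and by Biskup, Chayes and Kivelson [6]. Those proofs use reflection positivity, which is not known for the model considered here.

The compound SrCrGaO (SCGO) [7] consists of pyrochlore slabs, each made of two kagomé layers joined through a triangular layer. Ground states of the nearest-neighbor slab were studied in ref. [8]. Arimori and Kawamura [9,10] included a next-nearest-neighbor coupling $J_2$. At $J_2/J_1=0.5$ and $J'/J_1=0.5,\,1$, their simulations showed non-coplanar spins and a Kosterlitz–Thouless (KT) transition of the staggered chirality. They looked for chiral long-range order (LRO) without finding it, and expected the value of $J'$ to be unimportant. We know of no proof of a phase transition in this model.

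The purpose of this paper is to give one, and to show that the low-temperature phase has true chiral LRO. The proof covers every $J_2>0$, with $J'$ in an interval below $3J_1$. Two further theorems treat the other values of $J'$ as $T\to0$.

Section 2 introduces the model and a local form of its energy. Section 3 defines the observables. General, weak and strong inter-plane couplings are treated in §4.1, §4.2 and §4.3, the last of which contains the main theorem. Section 5 compares the results with the simulations.

## 2. The Model and the Method

The Hamiltonian of ref. [9], for three-component unit spins, is

$$\mathcal H=J_1\sum_{\rm nn}S_i\cdot S_k+J_2\sum_{\rm nnn}S_i\cdot S_k+J'\sum_{\rm inter}S_i\cdot S_k .$$

The first two sums run over nearest and next-nearest neighbors in the kagomé layers. The third joins each apical spin to its six neighbors. Put $j=J_2/J_1>0$, $r=J'/J_1>0$, $\beta=J_1/2k_BT$ and $\omega=e^{2\pi i/3}$. The letters $c,C$ denote positive constants that may depend on $j$.

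Label the unit cells by $x\in\mathbb Z^3$ with $x_1+x_2+x_3=0$. They form a triangular lattice with bond vectors $\pm d_\alpha$, where $d_\alpha=e_{\alpha+1}-e_\alpha$ and indices are taken modulo 3. Let $\tau_x$ denote translation. A cell contains lower spins $S_\alpha(x)$, upper spins $S'_\alpha(x)$ and an apical spin $s(x)$.

The total spins of the upward triangle, the downward triangle, and the two next-nearest-neighbor triangles inscribed in a hexagon are

$$M=\sum_\alpha S_\alpha(x),\quad D=\sum_\alpha S_\alpha(x+e_3-e_\alpha),\quad N_\pm=\sum_\alpha S_\alpha(x-e_3+e_{\alpha\pm1}).$$

The upper layer is obtained by the inversion $x\to-x$. Up to a constant, $2\mathcal H/J_1$ equals

$$\sum_x\bigl(|M+rs|^2+Q+|M'+rs|^2+Q'\bigr),\qquad Q=|D|^2+j|N_+|^2+j|N_-|^2. \tag{1}$$

Consider a plane wave $v_\alpha a^x$, where $a^x=\prod a_\alpha^{x_\alpha}$ and $a_1a_2a_3=1$. Up to monomial factors, $D$ and $N_\pm$ act on it as the rows $(a_\alpha^{-1})$ and $(a_{\alpha\pm1})$. Their determinant is

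$$\Delta=\bar t^{\,2}-3t,\qquad t=\sum a_\alpha,\quad \bar t=\sum a_\alpha^{-1}.$$

For real wavevectors it vanishes only at $q=0$ and $q=\pm K$, where $K$ corresponds to $a_\alpha=\omega^\alpha$. The associated *zero modes* are

$$S_\alpha(x)=A_\alpha+B(x),\qquad \sum A_\alpha=0,\quad B(x)=B_+e^{iK\cdot x}+B_-e^{-iK\cdot x}. \tag{2}$$

Our method is to add lattice divergences to the energy density until it determines the local structure, as for the $m$-potentials of ref. [11]. The first step is the following.

**Lemma 1.** For a sufficiently large hexagon $P$ of cells centered at $0$, there is a nonnegative quadratic form $Q_P$ in the lower spins on $P$ with these properties. It differs from $Q$ by a lattice divergence. It is invariant under $O(3)$ and the threefold lattice rotation. It vanishes exactly on the restrictions of (2).

*Proof.* It suffices to treat scalar fields $v$. For a complex local linear functional $f$, put $\|f\|^2=\sum_x|f(\tau_xv)|^2$. Call $f$ admissible if $\sum_xQ-c\|f\|^2$ is a finite sum of such forms for some $c>0$.

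By the parallelogram identity, the admissible functionals form a translation-invariant vector space $\mathcal M$. It contains $D$ and $N_\pm$, and Fourier transformation shows that it annihilates (2). If $p$ is a finite combination of translations with adjoint $p^*$, then $\|pf\|=\|p^*f\|$. Hence

$$pf\in\mathcal M\ \Longrightarrow\ p^*f\in\mathcal M. \tag{3}$$

Let $\mathcal Z$ consist of all fields, bounded or not, annihilated by $\mathcal M$. By linear algebra, $\mathcal M$ is the full annihilator of $\mathcal Z$. We show that $\mathcal Z$ is the space (2).

By Cramer's rule and (3), each component of $v\in\mathcal Z$ is annihilated by $\Delta$ and by $\Delta^*=t^2-3\bar t$. Their common complex zeros have either $t=\bar t=0$ or all $a_\alpha$ equal, so they are $\pm K$ and $0$. Thus $\mathcal Z$ is finite dimensional and is spanned by polynomials times these three plane waves. At $\pm K$, the functions $t,\bar t$ are local coordinates. The differentials of $\Delta,\Delta^*$ are therefore independent there, and the polynomials are constant.

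Suppose the maximal degree at $q=0$ is $k\ge1$. Extend the polynomials to $\mathbb R^3$ so that $\sum\partial_\alpha=0$. The equations $D=N_\pm=0$ imply that the degree-$k$ part $w$ of a solution satisfies $\sum w_\alpha=0$ and $\sum\partial_{\alpha\pm1}w_\alpha=0$. Write $w_\alpha=\phi\omega^\alpha+\phi'\omega^{-\alpha}$ and $\partial=\sum\omega^\alpha\partial_\alpha$. The equations become $\partial\phi=\bar\partial\phi'=0$.

Let $\nabla$ be a difference operator with leading term $\partial$. The functional $(1+\tau_{d_1}+\tau_{-d_1})\nabla^k\sum\omega^{-\alpha}v_\alpha$ annihilates $\mathcal Z$, so it is admissible. Then (3) gives $\bar\partial^k\phi=0$, whence $\phi=0$. Likewise $\phi'=0$, a contradiction.

Consequently $\sum Q=\sum_i\|f_i\|^2$, where the $f_i$ can be taken to include a basis of the functionals that annihilate (2) and live on an elementary triangle of cells, for each orientation. Place each $f_i$ in $P$ and average $|f_i|^2$ over its translates inside $P$. Then average over the threefold rotation. A zero mode is determined by its values on two adjacent cells, so the resulting form has the stated kernel. ∎

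## 3. Physical Quantities

We write $\langle\cdot\rangle_{L,T}$ for the thermal average on a torus of $L\times L$ cells. A *zero-temperature state* $\langle\cdot\rangle_0$ is any limit of these averages as $L\to\infty$ and $T\to0$. It is translation invariant and has minimal energy per cell. A *ground state* is an infinite configuration whose energy cannot be lowered by changing finitely many spins.

As in ref. [9], the local chirality is

$$\chi_x=S_1(x)\cdot S_2(x)\times S_3(x).$$

Chiral LRO means that $\langle\chi_x\chi_y\rangle$ does not tend to zero at large separation. To measure non-coplanarity, let $\Omega_\ell$ be the sum of $(S_i\cdot S_k\times S_l)^2$ over all triples within distance $\ell$ of the origin.

Near the $120^\circ$ state with wavevector $K$, let $\hat n(x)$ be the unit vector along

$$\sum_\mu[M(x+d_\mu)-M(x)]\times[M(x-d_\mu)-M(x)].$$

The out-of-plane splitting of an upward triangle is measured by the $SO(3)$-invariant quantity

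$$\psi_x=\tfrac13\sum_\alpha\omega^{-\alpha}S_\alpha(x)\cdot\hat n(x).$$

## 4. Analytical Results

### 4.1 The case of general inter-plane coupling

**Theorem 1.** If $0<r<3$, no ground state is coplanar, and there are $\ell,c,T_0>0$, depending on $j$ and $r$, such that $\langle\Omega_\ell\rangle\ge c$ in every Gibbs state with $T<T_0$. If $r\ge3$, every zero-temperature state is supported on coplanar $120^\circ$ configurations.

*Proof.* For $r\ge3$ we have $|M+rs|^2\ge(r-3)^2$, with equality only if $S_\alpha=-s$ for all $\alpha$. This can hold together with $Q_P=0$ in both layers, and does so exactly when $s$ is a three-sublattice $120^\circ$ pattern.

Let $r<3$. If $Q_P$ and $M+rs$ vanish on $P$, then (2) holds with $|B(x)|=r/3$, so $B$ is a $120^\circ$ pattern. The unit-length condition forces $A_\alpha\perp B(x)$ and $|A_\alpha|^2=1-r^2/9$. This is impossible for coplanar spins. For four-component spins, however, two orthogonal $120^\circ$ patterns make all of (1) vanish.

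Suppose $S$ is a coplanar ground state. We use the rank-deficiency argument familiar from semidefinite programming [12]. With $J_{ik}$ the exchange matrix, stationarity gives $\sum_kJ_{ik}S_k=\lambda_iS_i$. Stability against out-of-plane tilts gives $J-\lambda\ge0$ on finitely supported fields. For any finitely supported change to unit spins $S+\xi$, with any number of components,

$$\mathcal H(S+\xi)-\mathcal H(S)=\tfrac12\,\xi\cdot(J-\lambda)\xi\ge0,$$

because $S_i\cdot\xi_i=-|\xi_i|^2/2$.

Insert the four-component solution in a box of side $\ell$. It follows that the energy (1) of $S$ in the box is $O(\ell)$. By Lemma 1 and compactness, some coplanar configuration on $P$ has $Q_P=0$ and $M+rs=0$, a contradiction.

If the bound on $\Omega_\ell$ failed, a sequence of Gibbs states with $T\to0$ would converge to a measure supported on coplanar ground states. ∎

### 4.2 The case of weak inter-plane coupling: $J'\ll J_1$

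**Theorem 2.** For every $j>0$ and fixed $x$,

$$\lim_{r\to0}\frac{\langle\chi_0\chi_x\rangle_0}{r^2}=\frac23\cos K\cdot x+\frac{(2+j)^2}{48(1+j)^2}.$$

The field $\chi_x/r$ converges in law to a three-sublattice pattern. Up to translation, its values are $\pm\frac{\sqrt3}2(1-\gamma,\,1-\gamma,\,-1-\gamma)$, where $\gamma=j/[6(1+j)]$.

*Proof.* **A Fourier inequality.** Put $f=\sum a_{\alpha+1}/a_\alpha$. Replacing the row $D$ by $(1,1,1)$ gives a determinant of modulus $|\Delta|$. Replacing $N_+$ or $N_-$ gives modulus $|3-f|$. By Cramer's rule and the Schwarz inequality, scalar waves with $q\ne0$ obey the sharp bound

$$Q\ge\kappa|M|^2,\qquad \kappa=\frac{jy}{2+jy},\quad y=\frac{|\Delta|^2}{|3-f|^2}. \tag{4}$$

Let $\tau=|t|$, $w=3-\operatorname{Re}f=(9-\tau^2)/2$ and $I=\operatorname{Im}f$. The factorization $\bar\Delta=(\sum\omega^\alpha a_\alpha)(\sum\omega^{-\alpha}a_\alpha)$ gives $|\Delta|^2=w^2-3I^2$. Since $|\Delta|\ge\tau(3-\tau)$, we have $4I^2\le(3-\tau)^3(1+\tau)$. Therefore

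$$9|\Delta|^2-\tau^2|3-f|^2=2w^3-(27+\tau^2)I^2\ge2\tau^2(3-\tau)^3 .$$

Thus $\tau^2/9\le y\le1$, and $y$ extends continuously with $y(0)=1$. By concavity in $y$,

$$G(q):=\frac{\kappa}{1+\kappa}=\frac{jy}{2(1+jy)}\ge\frac\gamma3|t|^2, \tag{5}$$

with equality only at $0$ and $\pm K$.

**Upper bound.** Take $s=\pm\hat z$ in the pattern $(+,+,-)$, with its sign reversed in alternate wide stripes so that its mean vanishes. Take $S_\alpha=\sqrt{1-r^2z_\alpha^2}\,A_\alpha+rz_\alpha\hat z$, where $A_\alpha$ is a fixed $120^\circ$ triple in the $xy$ plane. Optimizing each Fourier mode of $z$ gives the energy per cell and layer $r^2\sum_qG(q)|s_q|^2+O(r^4)$. As the stripes widen, the sum tends to $G(0)/9=\gamma/3$. The minimal energy per cell and layer is thus at most $r^2(\gamma/3+o(1))$.

**Lower bound.** By this estimate and Lemma 1, $M$ and all differences $S_\alpha(x+d_\mu)-S_\alpha(x)$ are $O(r)$ in mean square. Rotate each configuration so that the $120^\circ$ triple nearest to cell $0$ is $A_\alpha$. Along a subsequence, $((S-A)/r,\,s)$ converges in law to a pair $(\xi,s)$, with $\xi=\theta\,\hat z\times A+z\hat z$.

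Changing the base cell changes $\xi$ only by an infinitesimal rotation. Hence $s$ and the local linear functionals of $\xi$ that annihilate rotations are jointly stationary. Below, $M$ and $Q$ are evaluated on $\xi$. Fatou's lemma gives

$$\mathbb E\bigl(|M+s|^2+Q\bigr)\le\gamma/3. \tag{6}$$

The in-plane part of the squared total spin of each triangle is $\frac12\sum_{\rm bonds}(\theta_i-\theta_k)^2$. For consecutive sites $i,k,l$ of a hexagon, with $ik$ on an upward triangle,

$$(\theta_i-\theta_k)^2\le(2+1/j)\bigl[\tfrac12(\theta_k-\theta_l)^2+j(\theta_i-\theta_l)^2\bigr].$$

Summing the six such inequalities per hexagon gives $\mathbb EQ^\parallel\ge\frac{2j}{1+2j}\mathbb E|M^\parallel|^2$. The in-plane part of (6) is therefore at least $\gamma'\,\mathbb E|s^\parallel|^2$, where $\gamma'=2j/(1+4j)>\gamma$.

For the $z$ components we apply (4) to the spectral measures. It holds also for the atom at $q=0$. Indeed, $M+D-N_+-N_-$ is a sum of first differences of $M$ and second differences of $z$, so its spatial average vanishes. The Schwarz inequality then gives the constant $\kappa(0)=j/(2+j)$.

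Completing the square, the $z$ part of (6) is at least $\int G\,d\varrho$, where $\varrho$ is the spectral measure of $s^z$. Equality requires $M^z_q=-(1-G(q))s^z_q$.

Let $v_1,v_2,v_3$ be the values of $s^z$ on a triangle of cells. By (5), the left side of (6) is at least

$$\tfrac13\,\mathbb E\Bigl[\gamma'\sum(1-v_i^2)+\gamma\Bigl(\sum v_i\Bigr)^2\Bigr]\ge\frac\gamma3+\frac{\gamma'-\gamma}3\,\mathbb E\sum(1-v_i^2).$$

Here we used $3+2\sum_{i<k}v_iv_k\ge1$ on $[-1,1]^3$.

All the inequalities must be equalities. Thus $s^z=\pm1$, $|\sum v_i|=1$, and $\varrho$ is supported on $\{0,\pm K\}$. So $s^z$ has the pattern $\pm(+,+,-)$, with spectral weights $1/9,4/9,4/9$.

Finally, $\chi_x/r$ converges to $(\sqrt3/2)M^z(x)$. Before rescaling, $|\chi_x|\le|M(x)|$, so equality in Fatou's lemma gives convergence of second moments. Inserting $G(K)=0$ and $G(0)=3\gamma$ completes the proof. ∎

### 4.3 The case of strong inter-plane coupling: $J'$ slightly below $3J_1$

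**Theorem 3.** For every $j>0$ there is $\delta_0>0$ such that the following holds for $r=3-\delta$ with $0<\delta<\delta_0$.

(a) Zero-temperature states are supported on six $SO(3)$ orbits of conical spirals. On each orbit the chirality is uniform and equals $\pm\chi_*$, where

$$\chi_*=3j\sqrt{3j+2}\,\Bigl(\frac{\delta}{6j+2}\Bigr)^{3/2}(1+O(\delta)).$$

(b) There are $T_0,L_0,C>0$, depending on $j$ and $\delta$, such that for $0<T<T_0$, $L\ge L_0$ and **all** cells $x,y$,

$$\bigl|\langle\chi_x\chi_y\rangle_{L,T}-\chi_*^2\bigr|\le C\Bigl(\sqrt{\beta^{-1}\log\beta}+L^{-1}\Bigr).$$

(c) For $0<T<T_0$ there are at least six translation-invariant Gibbs states, three with $\langle\chi_x\rangle>0$ and three with $\langle\chi_x\rangle<0$. In all of them $\langle S_i\rangle=0$.

At high temperature the Gibbs state is unique [13] and has $\langle\chi_x\rangle=0$. Theorem 3 thus implies a chiral transition at finite temperature. We first find the best spirals, then show that every departure from them costs energy, and then control thermal fluctuations.

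#### 4.3.1 Conical spirals

Conical states are known in other non-Bravais lattices [14]. Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$ and consider

$$S_\alpha(x)=(e^{-\eta_\alpha+i\theta_\alpha}a^x,\ z_\alpha),\quad a_\alpha=\omega^\alpha e^{ip_\alpha},\quad z_\alpha=\frac m3+\psi\omega^\alpha+\bar\psi\omega^{-\alpha}. \tag{7}$$

Here $\eta_\alpha=-\frac12\log(1-z_\alpha^2)$ and $\sum\theta_\alpha=\sum p_\alpha=0$. For these states $\psi_x=\psi$. Minimizing the lower-layer energy over $s$ leaves

$$E=(|M|-r)^2+(1+2j)m^2+\Bigl|\sum_\alpha\omega^\alpha e^{-\eta_\alpha-i\theta_\alpha+ip_\alpha}\Bigr|^2+j\sum_\pm\Bigl|\sum_\alpha\omega^\alpha e^{-\eta_\alpha+i\theta_\alpha+ip_{\alpha\pm1}}\Bigr|^2 .$$

**Lemma 2.** For small $\psi$ and $\delta$, $E$ has a unique small minimizer in $(m,\theta,p)$, which is analytic in $(\psi,\delta)$. Denote this spiral by $S^\psi$ and its energy by $W(\psi)$. Put $u=|\psi|^2$ and $n=3j+2$. For $\delta>0$ the minimum $W_*$ of $W$ satisfies, uniformly in $\delta$,

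$$W-W_*\asymp(u-u_*)^2+(\operatorname{Im}\psi^3)^2,\qquad|\nabla W|\le C|\psi|\sqrt{W-W_*}, \tag{8}$$

where $u_*=n\delta/[6(3j+1)]+O(\delta^2)$. At the six minima, $m\ne0$, $p\ne0$ and $\chi_x=\pm\chi_*$.

*Proof.* Write $\hat v=\sum\omega^\alpha v_\alpha$, $X=i\hat\theta$ and $Y=i\hat p$. The linear parts of the three sums in $E$ are

$$F_0=-\hat\eta-X+Y,\qquad F_\pm=-\hat\eta+X+\omega^{\mp1}Y.$$

The Hessian in $(m,X,Y)$ is positive definite at the origin, so the implicit function theorem applies. Lattice symmetries and spin reflections make $W$ invariant under $\psi\to\omega\psi,\ -\psi,\ \bar\psi$. They also give $X,Y=O(|\psi|^2)$ and $m=O(|\psi|^3)$.

Expanding the exponentials, each sum has squared modulus

$$e^{-\frac23\sum\eta_\alpha}\Bigl[|F|^2+\tfrac13\operatorname{Re}\bigl(F(F+2\hat\eta)^2\bigr)\Bigr]+O(|\psi|^8). \tag{9}$$

Moreover,

$$\hat\eta=\tfrac32\psi^2+m\bar\psi+3u\psi^2+\tfrac34\bar\psi^4+O(|\psi|^6),\qquad |M|=3-3u+O(u^2).$$

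The minimum of $|F_0|^2+j\sum|F_\pm|^2$ is $12j|\hat\eta|^2/n$. It is attained at

$$X=\frac{3j}n\hat\eta,\quad Y=\frac2n\hat\eta,\quad F_0=-\frac{6j}n\hat\eta,\quad F_\pm=\frac{-3\mp i\sqrt3}n\hat\eta .$$

Hence $W=(\delta-3u)^2+27ju^2/n+O((u+\delta)^3)$.

The phase of $\psi$ first enters at sixth order, which we evaluate at $\delta=0$. By threefold symmetry, $(|M|-3)^2$ and the prefactor in (9) contribute only isotropic terms at this order. Three terms contribute to the coefficient of $\operatorname{Re}\psi^6$.

- The term $\frac34\bar\psi^4$ in $\hat\eta$ gives $27j/n$.
- The terms containing $m$ are $(1+2j)m^2+(36j/n)\,m\operatorname{Re}\psi^3$. They give $m\simeq-18j\operatorname{Re}\psi^3/[n(1+2j)]$ and the contribution $-162j^2/[n^2(1+2j)]$.
- The cubic terms in (9) add up to $-(32j+24j^2n)\operatorname{Re}\hat\eta^3/n^3$. They give $-27j(4+3jn)/n^3$.

The total is

$$-\Gamma,\qquad\Gamma=\frac{162j^2(1+j)}{(3j+2)^3(1+2j)}>0. \tag{10}$$

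The function $W(\psi)-W(|\psi|)$ is analytic and vanishes to second order on the three mirror lines $\operatorname{Im}\psi^3=0$. Therefore $W=W_0(u)+(\operatorname{Im}\psi^3)^2W_1(\psi)$, with $W_0$ uniformly convex and $W_1$ close to $2\Gamma$. This gives (8) and $u_*$.

To leading order,

$$\chi_x=\sum\theta_\alpha(z_{\alpha+1}-z_{\alpha-1})=2\sqrt3\operatorname{Re}(\psi X)=\frac{9\sqrt3\,j}n\operatorname{Re}\psi^3,$$

which gives $\chi_*$. The formulas for $m$ and $Y$ show that neither vanishes at the minima. ∎

Label the minima by $\psi=\sqrt{u_*}\,e^{i\pi\sigma/3}$, $\sigma\in\mathbb Z_6$. By mirror symmetry, the in-plane part of $M(0)$ is real at each minimum. Let $S'_\alpha(x)$ be the complex conjugate of $S_\alpha(-x)$. Then $M'=M$, and we set $s=-M/|M|$. Let $\mathcal G_\sigma$ be the $SO(3)$ orbit of this slab configuration, and put $\mathcal G=\bigcup_\sigma\mathcal G_\sigma$.

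The six fields $M/|M|$ are non-coplanar and inequivalent under rotations, already on a cell and its six neighbors. Indeed, their scalar products distinguish the three wavevectors, and their triple products give the sign of $m$.

#### 4.3.2 A local energy bound

**Lemma 3.** For small $\delta>0$ there is a Lipschitz, $SO(3)$-invariant function $\mathcal E_0$ of the spins on $P$ that differs from the density in (1) by $2W_*$ and a lattice divergence. Its translates satisfy

$$c_\delta\operatorname{dist}_{x+P}(S,\mathcal G)^2\le\mathcal E_x\le C_\delta\operatorname{dist}_{x+P}(S,\mathcal G)^2, \tag{11}$$

where the distance is the Euclidean distance between slab configurations on $x+P$.

*Proof.* We begin with the lower layer and put $h=(|M(0)|-r)^2+Q_P$. Until the end of Step 4, constants are independent of $\delta$.

**Step 1: the point $\delta=0$.** Here $h=0$ requires (2) and $|M(0)|=3$. So the zero set is the rotation orbit of the coplanar state $S^0$.

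A tangent field lies in the kernel of the Hessian exactly when it has the form (2). Summing the tangency conditions over $\alpha$ shows that $B$ is tangent, so it is an infinitesimal rotation. It follows that $A_\alpha\parallel\hat z$. The kernel is thus the five-dimensional tangent space of

$$\mathcal N=\{gS^\psi:\ g\in SO(3),\ \psi\text{ small}\}.$$

By continuity, the Hessian is uniformly positive in directions normal to $\mathcal N$ for small $\psi$ and $\delta$.

**Step 2: the first variation is a divergence.** Translation by $x$ acts on $S^\psi$ as a rotation $O_x$ about $\hat z$. On tangent fields at $S^\psi$, put $U_x=O_x^{-1}\tau_x$ and abbreviate $U_\mu=U_{d_\mu}$. Let $\lambda$ be the differential of $h-W(\psi_0)$ at $S^\psi$. By Step 1, $\lambda=O(\delta+|\psi|^2)$.

The functional $\lambda$ annihilates infinitesimal rotations. Since $S^\psi$ minimizes $E-W$ among the spirals (7), it also annihilates all $U$-invariant fields and all twists $l(x)\,\hat z\times S^\psi$ with $l$ linear. We claim that

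$$\lambda=\sum_{\mu=1}^3\kappa_\mu\circ(U_\mu-1), \tag{12}$$

where $\kappa_\mu$ is a functional supported on $P_\mu=P\cap(P-d_\mu)$ that annihilates rotations.

Since $\lambda$ annihilates invariant fields, telescoping along fixed paths in $P$ gives (12) with $\kappa_3=0$. Testing on twists gives $\kappa_\mu[\hat z\times S^\psi]=0$.

The remaining rotations combine into $\xi_+=(\hat x+i\hat y)\times S^\psi$. It satisfies $U_\mu\xi_+=t_\mu\xi_+$, with $t_\mu$ close to a primitive cube root of unity. Choose a real functional $\nu$ on cells $0$ and $d_1$ with $\nu[\xi_+]=-\kappa_1[\xi_+]/(t_2-1)$. Add $\nu\circ(U_2-1)$ to $\kappa_1$ and subtract $\nu\circ(U_1-1)$ from $\kappa_2$. This preserves (12) and makes $\kappa_1[\xi_+]=0$. Then $\lambda[\xi_+]=0$ gives $\kappa_2[\xi_+]=0$, proving the claim.

The construction is linear in $\lambda$ and smooth in $(\psi,\delta)$. We average it over the threefold rotation and the reflection $z\to-z$.

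**Step 3: the term linear in the gradient of $\psi$.** Evaluating $\kappa_\mu$ on the variation of $S^\psi$ with $\psi$ defines a one-form $k_\mu$ on the $\psi$ plane. By the reflection its coefficients are odd in $\psi$, so they are $O(\delta|\psi|+|\psi|^3)$. By the threefold rotation, the three integrals $\oint k_\mu$ around the circle $u=u_*$ are equal. Write their value as $2\pi u_*b$, so that $b=O(\delta)$.

Let $\nu'=b\operatorname{Im}(\bar\psi\,d\psi_0)$. Subtract $\nu'$, $\nu'\circ U_1$ and $\nu'\circ U_1U_2$ from $\kappa_1,\kappa_2,\kappa_3$ respectively. Since $U_1U_2U_3=1$, eq. (12) is unchanged, and the three integrals now vanish.

We can therefore choose functions $f_\mu(\psi)$ with $df_\mu=k_\mu$ at all points of the circle. To construct them, integrate $k_\mu$ along the circle, extend linearly in the radius with the prescribed radial derivative, and cut off outside $\frac12<|\psi|/\sqrt{u_*}<2$. Scaling shows that $\nabla^if_\mu=O(\delta^{2-i/2})$ for $i\le2$.

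Let $\zeta(\psi)\in[0,1]$ be a smooth cutoff, equal to 1 for $|\psi|\le\delta^{1/4}$ and to 0 for $|\psi|\ge2\delta^{1/4}$. Then $\zeta\kappa_\mu$ is $O(\delta^{1/2})$, with Lipschitz constant $O(\delta^{1/4})$. The form $\zeta k_\mu-df_\mu$ vanishes on the circle and has gradient $O(\delta+|\psi|^2)$. Hence

$$|\zeta k_\mu-df_\mu|\le C\delta^{1/4}|u-u_*|. \tag{13}$$

**Step 4: the corrected density.** Near the orbit of $S^0$, write a configuration on $P_\mu$ as $g(S^\phi+\xi^\perp)$, where $gS^\phi$ is its nearest point in $\mathcal N$. Define

$$I_\mu=\zeta(\phi)\,\kappa_\mu^\phi[\xi^\perp]+f_\mu(\phi),$$

and extend it to all configurations by a fixed smooth invariant cutoff. Put

$$\tilde h=h-W_*-\sum_\mu(I_\mu\circ\tau_{d_\mu}-I_\mu).$$

Outside a small fixed neighborhood of the orbit, $h\ge c$ and the corrections are $O(\delta^{1/2})$. So $\tilde h\ge c/2$ there.

Inside the neighborhood, rotate so that $S=S^\psi+\xi$, with $S^\psi$ the nearest point in $\mathcal N$. By Step 1,

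$$h=W(\psi)+dW\bigl[d\psi_0[\xi]\bigr]+\lambda[\xi]+\mathcal R,\qquad\mathcal R\ge c|\xi|^2. \tag{14}$$

At $S^\psi$ we have $dI_\mu=\zeta\kappa_\mu-(\zeta k_\mu-df_\mu)\circ d\phi$, and the divergence itself vanishes. Equations (8), (12) and (13) therefore give

$$\tilde h=\zeta\,(h-\lambda[\xi]-W_*)+(1-\zeta)(h-W_*)+O\bigl(\delta^{1/4}(W-W_*+|\xi|^2)\bigr).$$

By (8) and (14), the first bracket is at least $c(W-W_*+|\xi|^2)$.

The second bracket matters only for $|\psi|\ge\delta^{1/4}$. There $h\ge c(|\psi|^4+|\xi|^2)$. For $|\xi|\ge C|\psi|^2$ this follows from (14). For smaller $\xi$, the spins of cell $0$ are split by an amount of order $|\psi|$, so $r-|M(0)|\ge c|\psi|^2$. Since $W_*\le\delta^2\ll|\psi|^4$ and $W\le C|\psi|^4$, the second bracket obeys the same bound as the first.

Thus $\tilde h\ge c(W-W_*+|\xi|^2)$. With (8), this is the lower bound in (11) for one layer. The upper bound holds because $\tilde h$ is bounded and nonnegative, vanishes on the six orbits, and is smooth near them.

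**Step 5: the two layers.** We use the identity

$$|M+rs|^2=(|M|-r)^2+r|M|\,\bigl|s+M/|M|\bigr|^2 .$$

Define $\mathcal E_0$ as the sum over both layers of $\tilde h$ and of the average of the last term over $P$. When $\mathcal E_0$ is small, each layer is within $C_\delta\sqrt{\mathcal E_0}$ of an optimal spiral. Both fields $-M/|M|$ and $-M'/|M'|$ agree with $s$ to the same accuracy. These fields determine the orbit and the rotation, so (11) follows. ∎

Lemma 3 proves Theorem 3(a). A zero-temperature state has $\mathcal E_x=0$ for all $x$, and overlapping patches must belong to the same spiral.

#### 4.3.3 Finite temperature

Fix $\delta$; constants may now depend on it. The ordinary Peierls argument meets two obstacles. The spin frame varies along a contour, and some of the six phases are related only by a lattice rotation, which changes the shape of a domain. Lemma 4 removes the first obstacle and Lemma 5 the second.

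Put $H=\sum\mathcal E_x$ and $Z=\int e^{-\beta H}dS=e^{\varphi L^2}$, with $dS$ normalized. Rounding the wavevector of $\mathcal G_\sigma$ gives a periodic spiral $\hat S^\sigma$ with $\mathcal E_x\le CL^{-2}$. Integration over a neighborhood of radius $1/\beta$ per spin, and positivity of relative entropy, give

$$\langle\mathcal E_x\rangle\le-\varphi/\beta\le C\epsilon,\qquad\epsilon:=\beta^{-1}\log\beta+L^{-2}. \tag{15}$$

A cell $x$ has *type* $\sigma$ if $\operatorname{dist}_{x+P}(S,\mathcal G_\sigma)$ is below a small fixed threshold. Neighboring cells cannot have different types, and a cell without a type has $\mathcal E_x\ge c$. Define

$$\Theta=\max_{x,y}\operatorname{Prob}(x\text{ and }y\text{ have no common type}).$$

We choose a large integer $R$, and then take $\beta\ge\beta_0(R)$ and $L\ge L_0(R)$. Constants $C$ are independent of $R,\beta,L$.

In the coordinates $d_1,d_2$, divide the torus into a grid of rectangular blocks with sides between $R^7$ and $2R^7$. Blocks are adjacent if they share an edge or a corner. A block is *hot* if its energy $\sum\mathcal E_x$ exceeds $R^6$. It is *bad* if it is hot or adjacent to a hot block, and *good* otherwise.

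In the $3\times3$ array of blocks around a good block, at most $CR^6$ rows and columns contain a cell without a type. The remaining rows and columns cross, so they share one type. All but $CR^{12}$ cells of the array have this type, which we call the type of the block. Adjacent good blocks therefore have the same type.

Let $V$ be a nonempty proper union of blocks, containing $|V|$ cells. Let $\partial V$ be the set of its blocks adjacent to $V^c$, and $b(V)$ their number. Put $H_V=\sum_{x+P\subset V}\mathcal E_x$, and let $\mathcal C$ be the set of cells in $\partial V$ with $x+P\subset V$. Define

$$\rho_\sigma=R^{-6}\sum_{x\in\mathcal C}\mathcal E_x+R^{-12}\,\#\{x\in\mathcal C\text{ not of type }\sigma\},$$

$$Z_\sigma(V)=\int e^{-\beta(H_V+C_0R^5\rho_\sigma)}\,dS_V .$$

**Lemma 4.** For a suitable constant $C_0$,

$$Z_\sigma(V)Z_\sigma(V^c)\le Z\,e^{C\beta R^5b(V)}.$$

*Proof.* We deform the spins on each side into $\hat S^\sigma$ near the common boundary. The interpolation and the averaging adapt devices from the theory of harmonic maps [15].

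For $x\in\mathcal C$ of type $\sigma$, choose $g_x\in SO(3)$ with $|S-g_x\hat S^\sigma|\le C(\sqrt{\mathcal E_x}+L^{-1})$ on $x+P$. For other $x$, put $g_x=1$. By (11), neighboring cells satisfy

$$|g_x-g_y|\le C\bigl(\sqrt{\mathcal E_x}+\sqrt{\mathcal E_y}+L^{-1}\bigr).$$

Take a Haar-random $g\in SO(3)$ and a uniformly random level $a\in[R^7/4,R^7/2]$. Let $\ell(x)$ be the maximum-norm distance from $x$ to $V^c$. For $\ell(x)>a$, replace $S(x)$ by $gS(x)$. For $\ell(x)\le a$, replace it by $\tilde g_x\hat S^\sigma(x)$, where

$$\tilde g_x=\exp\bigl(t_x\log(gg_x)\bigr),\qquad t_x=\max\{0,\,1-(a-\ell(x))/R^2\}.$$

The principal logarithm has bounded derivative away from the surface of rotations by $\pi$. The geodesic from $gg_x$ to $gg_y$ meets this surface with probability at most $C|g_x-g_y|$. For neighbors, therefore,

$$\mathbb E_g|\tilde g_x-\tilde g_y|^2\le C(|g_x-g_y|+R^{-4}).$$

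A given patch meets the interpolation band with probability $O(R^{-5})$, and meets the level $a$ with probability $O(R^{-7})$. By (11), the expected energy of the altered patches is at most

$$CR^{-5}\sum_{\mathcal C}\bigl(\sqrt{\mathcal E_x}+R^{-4}\bigr)+CR^{-7}\sum_{\mathcal C}\bigl(\mathcal E_x+\mathbf 1_{x\text{ not of type }\sigma}\bigr)+Cb(V).$$

Since $|\mathcal C|\le4R^{14}b(V)$, the Schwarz inequality bounds this by $C_0R^5(b(V)+\rho_\sigma)$. Do the same in $V^c$, with an independent rotation $g'$, and note that $b(V^c)\le8b(V)$.

Let $F$ be the minimum of $H$ over the spins in $\partial V\cup\partial V^c$. We have shown that

$$\mathbb E\,F(gS_V,g'S_{V^c})\le H_V+H_{V^c}+C_0R^5\bigl(\rho_\sigma(S_V)+\rho_\sigma(S_{V^c})+9b(V)\bigr).$$

Jensen's inequality and rotation invariance of $dS$ give

$$Z_\sigma(V)Z_\sigma(V^c)\le e^{9C_0\beta R^5b(V)}\int e^{-\beta F}dS.$$

Since $\mathcal E_x$ is Lipschitz, integration near the minimizer gives $\int e^{-\beta F}dS\le Z(C\beta)^{CR^{14}b(V)}$. The last factor is at most $e^{\beta b(V)}$ for $\beta\ge\beta_0(R)$. ∎

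**Lemma 5.** If $\Theta\le R^{-14}$, then for every $\sigma$ and $V$,

$$\bigl|\log Z_\sigma(V)-\varphi|V|\bigr|\le C\beta R^5b(V).$$

*Proof.* Let $n_\sigma$ be the fraction of cells of type $\sigma$. Then

$$\langle1-\max_\sigma n_\sigma\rangle\le\Bigl\langle1-\sum_\sigma n_\sigma^2\Bigr\rangle\le\Theta .$$

The threefold rotation and spin inversion preserve the torus measure and permute the six types transitively. Hence the event $n_\sigma>1/2$ has probability at least $1/7$.

Let $\nu$ be the measure conditioned on this event. It is translation invariant. Under $\nu$, a cell fails to have type $\sigma$ with probability at most $7\Theta$. Together with (15), this gives $\nu(\rho_\sigma)\le Cb(V)$.

Let $\operatorname{Ent}$ denote relative entropy with respect to the product measure $dS$. Shearer's inequality [16] states that, if a family of sets covers each cell exactly $k$ times, the relative entropies of the corresponding marginals sum to at most $k\operatorname{Ent}(\nu)$. Applied to the translates of $V$, it gives $\operatorname{Ent}(\nu_V)\le|V|L^{-2}\operatorname{Ent}(\nu)$.

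Also $\nu(H_V)\le|V|L^{-2}\nu(H)$, and $\operatorname{Ent}(\nu)+\beta\nu(H)\le\log7-\log Z$. The Gibbs variational principle now gives

$$\log Z_\sigma(V)\ge-\operatorname{Ent}(\nu_V)-\beta\,\nu(H_V+C_0R^5\rho_\sigma)\ge\varphi|V|-C\beta R^5b(V).$$

This bound for $V^c$, inserted in Lemma 4, gives the upper bound for $V$. ∎

*Proof of Theorem 3(b), (c).* Assume for the moment that $\Theta\le R^{-14}$.

A *cluster* is a connected component of the bad blocks. For a set $A$ of $k$ blocks, let $\mathcal B(A)$ be the event that $A$ is a union of clusters and that, for each component $V_i$ of its complement, all blocks of $\partial V_i$ have one type $\sigma_i$.

On this event $A$ contains at least $k/9$ hot blocks, so $H\ge kR^6/9+\sum H_{V_i}$. Moreover $\rho_{\sigma_i}\le Cb(V_i)$ and $\sum b(V_i)\le8k$. Lemma 5 and (15) yield

$$\operatorname{Prob}\mathcal B(A)\le\frac{e^{-\beta kR^6/9+C\beta kR^5}}{Z}\prod_i\sum_\sigma Z_\sigma(V_i)\le e^{-\beta kR^6/10}, \tag{16}$$

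provided $R$ is large enough. We now fix $R$.

As usual for contours on a torus [17], call a cluster small if its diameter is less than a quarter of the side of the block grid, and large otherwise. A small cluster lifts to the plane. Its outer boundary in each complementary component is connected, by Timár's lemma for graphs whose cycle space is generated by triangles [18]. This boundary consists of good blocks, so every small cluster $A$ realizes $\mathcal B(A)$.

It also follows that a path can be rerouted around small clusters through good blocks, provided its endpoints lie outside all of them. Blocks adjacent to a large cluster lie outside all small clusters. Hence the union $A$ of all large clusters realizes $\mathcal B(A)$ as well.

At most $C^k$ small clusters of $k$ blocks contain or surround a given block. There are also at most $C^k$ unions of large clusters with $k$ blocks, since each component has size at least a quarter of the side of the grid.

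Suppose that there is no large cluster, that no small cluster contains or surrounds the block of $x$ or of $y$, and that every cell in these two blocks has a type. Then $x$ and $y$ have the same type. By (15) and (16),

$$\Theta\le R^{-14}\quad\Longrightarrow\quad\Theta\le CR^{14}\epsilon\le\tfrac12R^{-14}. \tag{17}$$

We remove the assumption by continuity in $\beta$ at fixed $L$. As $\beta\to\infty$, hot blocks disappear, because $\min H\le C<R^6$. The same argument then gives $\Theta<R^{-14}$ for large $\beta$, without using (16). By (17), the continuous function $\Theta$ cannot enter $(\frac12R^{-14},R^{-14}]$. So $\Theta\le CR^{14}\epsilon$ for all $\beta\ge\beta_0$, uniformly in $L\ge L_0$.

On a cell of type $\sigma$, eq. (11) gives $|\chi_x-(-1)^\sigma\chi_*|\le C\sqrt{\mathcal E_x}$. With (15) and the bound on $\Theta$, this proves (b).

For (c), take a limit of the torus measures as $L\to\infty$. It is a symmetric, translation-invariant Gibbs state obeying the same bounds. The frequencies $n_\sigma$ exist by the ergodic theorem, and each tail event $n_\sigma>1/2$ has probability at least $1/7$. Conditioning on these events gives six distinct translation-invariant Gibbs states [13], with

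$$\langle\chi_x\rangle=(-1)^\sigma\chi_*+O\bigl(\sqrt{\beta^{-1}\log\beta}\bigr).$$

Finally, in two dimensions every Gibbs state of a smooth, finite-range, $SO(3)$-invariant interaction is $SO(3)$ invariant [19]. Hence $\langle S_i\rangle=0$. ∎

## 5. Discussion and Summary

We have proved that the pyrochlore-slab Heisenberg model, with purely antiferromagnetic pair exchange, has a finite-temperature phase with true chiral LRO and no spin order. This phase occurs for every $J_2>0$, because the sixfold anisotropy (10) never vanishes. The simulations [9,10] had indicated only algebraic order.

The low-temperature structure depends qualitatively on $J'$. The chirality is mainly staggered for small $J'$, is uniform just below $3J_1$, and vanishes at zero temperature for $J'\ge3J_1$. Theorem 2 derives the $\sqrt3\times\sqrt3$ periodicity from the Hamiltonian. Its pattern is $(+,+,-)$, whereas the simulations found $(+,0,-)$. The two need not conflict, since the simulations were made at finite temperature and moderate $J'$.

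Theorem 1 includes the simulated couplings $J'/J_1=0.5$ and $1$. We have not estimated $\delta_0$, however, and do not claim LRO at those couplings or for SCGO itself. Theorem 2 takes $J'\to0$ at fixed distance, so it does not establish staggered LRO at fixed $J'$. Nor have we determined the nature of the transition. Both limits lead to six discrete states, and the analogy with the six-state clock model [20] suggests an intermediate KT phase, but this remains a conjecture.
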